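\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\DeclareMathOperator{\ssat}{ssat}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Semisaturation in the Ramsey theory of graphs:\\ beyond the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2020, Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora asked how few vertices a $c$-edge-colored complete graph can have if every extension of it creates a new monochromatic $K_k$. The best known construction is an affine plane, which has $\Theta(c^2k^2)$ vertices. This order is correct in each variable when the other is fixed. We show that it is not correct in both variables together: for large $c$ and $k\ge c^{100}$, already $O(c^2k^2/\log\log\log c)$ vertices suffice. We also show that $\Omega(c^2k^2/\log^2k)$ vertices are always needed.

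When the clique in one color is much larger than the others, we determine the answer asymptotically. This settles the semisaturation version of a problem of Dam\'asdi \emph{et al.}
\end{abstract}

\section{Introduction}

Saturation problems go back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}. They concern the smallest structures that cannot be enlarged without creating a forbidden configuration. Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora~\cite{DKMTWZ} brought such questions to Ramsey theory. In this paper we improve their semisaturation bounds for graphs.

Let $G$ be a complete graph with edges colored from $[c]$, and let $k_1,\dots,k_c\ge2$. We call $G$ \emph{semisaturated} if, however we add a vertex and color its edges, the new vertex lies in a $K_{k_i}$ of color $i$ for some $i$. Equivalently, for every partition $V(G)=V_1\cup\dots\cup V_c$, some $V_i$ contains a $K_{k_i-1}$ of color $i$. The least order of such a graph is denoted by $\ssat(k_1,\dots,k_c)$, and by $\ssat(k;c)$ if every $k_i$ equals $k$. In the language of partitions, the case of equal sizes was studied earlier as the split coloring problem, by Erd\H{o}s and Gy\'arf\'as~\cite{EG} and by F\"uredi and Ramamurthi~\cite{FR}.

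Theorem~1 of~\cite{DKMTWZ} gives $\ssat(k,l)=(k-1)(l-1)$ and
\begin{equation}\label{eq:old}
(k_1-1)(k_2+\dots+k_c-2c+3)\le \ssat(k_1,\dots,k_c)\le (k_1-1)\cdots(k_c-1).
\end{equation}
Below we recall what else is known and state our results. Their proofs are in Sections~\ref{sec:upper}--\ref{sec:large}. All logarithms are natural.

\subsection*{Equal clique sizes}

Dam\'asdi \emph{et al.}\ also proved that $\ssat(k;c)\le48k^2c^{k^2}$. Tran~\cite{Tran} showed that $\ssat(k;c)\ge c^2/4$ for $k\ge3$, and that $\ssat(k;c)\le36c^2k^2$ for $k\ge6c$. The best upper bound is due to Attwa, Mattheus, Szab\'o and Verstra\"ete~\cite{AMSV}, who proved for all $k\ge 3$ that
\[\ssat(k;c)\le4(k-2)^2c^2.\]
The last two bounds come from coloring the lines of an affine plane. Thus $\ssat(k;c)$ is quadratic in $k$ for fixed $c$ and quadratic in $c$ for fixed $k$, which suggests that its order is $c^2k^2$. Our main result shows that this is false.

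\begin{theorem}\label{thm:upper}
There are absolute constants $C$ and $c_0$ such that for all $c\ge c_0$ and $k\ge c^{100}$,
\[\ssat(k;c)\le \frac{Cc^2k^2}{\log\log\log c}.\]
In fact, for some $n$ within this bound there is a $c$-edge-coloring of $K_n$ in which every set of $n/c$ vertices contains a $K_k$ of every color.
\end{theorem}

The lower bounds quoted above have order $ck^2+c^2$. We prove one that is nearly quadratic in both variables.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\gamma>0$ such that for all $c\ge2$ and $k\ge3$,
\[\ssat(k;c)\ge\frac{\gamma c^2k^2}{\log^2k}.\]
\end{theorem}

By Theorem~\ref{thm:upper}, the denominator here cannot be replaced by a constant. We have not determined the exact order, and the gap is widest when $k$ is enormous compared with $c$.

\begin{problem}
Is $\ssat(k;c)\ge c^2k^2/(\log c)^{O(1)}$ for large $c$, uniformly in $k\ge3$?
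\end{problem}

\subsection*{One large clique}

If one clique dominates, then the lower bound in~\eqref{eq:old} is asymptotically exact.

\begin{theorem}\label{thm:large}
Fix $c\ge3$. If $k_1/(k_2+\dots+k_c)\to\infty$, then
\[\ssat(k_1,\dots,k_c)=(1+o(1))(k_1-1)(k_2+\dots+k_c-2c+3).\]
\end{theorem}

The first case left open by~\eqref{eq:old} is $3(k-1)\le\ssat(k,3,3)\le4(k-1)$, and it is posed as a problem in~\cite[Section~2]{DKMTWZ}. Theorem~\ref{thm:large} gives $\ssat(k,3,3)=(3+o(1))k$.

\section{Upper bound for equal clique sizes}\label{sec:upper}

We place three blown-up planes, called layers, at random on one vertex set. Their lines are too long to be edge-disjoint cliques, so a line will only be nearly complete in its color. Layer~1 has priority over layer~2, and both have priority over layer~3, except that layer~1 gives some small cliques back to layer~3. Each layer finds a large clique in a given set unless that set has a special structure, and we show that no set defeats all three layers. Overlaying random blow-ups is an idea of Hefty, Horn, King and Pfender~\cite{HHKP}; Dunn and Liebenau~\cite{DL} applied it to a related packing problem.

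A \emph{cycle} of length $t\ge2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_t$ and distinct edges $e_1,\dots,e_t$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $t$. We call a set \emph{independent} if it meets every edge at most once. Our gain comes from the following lemma. Its proof follows the method of Shearer~\cite{Shearer} and Alon~\cite{Alon}, in the local form of Davies, de Joannis de Verclos, Kang and Pirot~\cite{DJKP}.

\begin{lemma}\label{lem:ind}
Let $g,\lambda\ge2$ and $a,\Lambda\ge1$. Let $H$ be a hypergraph with no cycle of length $2$ or $3$. Suppose that its edges are divided into \emph{small} edges, of size at most $g$, and pairwise disjoint \emph{large} edges, of size at most $\lambda$. Give the vertices weights in $[1,a]$ with total $W$. If at most $\Lambda W\lambda(\log\lambda)/a^2$ pairs of vertices lie in small edges, then $H$ has an independent set of weight at least
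\[\frac{W}{(28+48\Lambda\log g)\lambda}.\]
\end{lemma}

\begin{proof}
Write $w$ for the weight and put $\Delta=8\Lambda\lambda(\log\lambda)/a$. Delete the vertices having more than $\Delta$ neighbors in small edges. From each large edge $T$ also delete the vertices of weight less than $w(T)/(4\lambda)$, where $w(T)$ is its original weight. Each operation removes weight at most $W/4$. Let $I$ be a uniformly random independent set of what remains. For a remaining vertex $v$, let $A_v$ and $B_v$ be its sets of remaining neighbors in large and in small edges, respectively. We claim that
\begin{equation}\label{eq:local}
2\lambda\Pr(v\in I)+3\,\E|I\cap A_v|+\frac{3\log g}{\log\lambda}\,\E|I\cap B_v|\ge1.
\end{equation}
Condition on the part of $I$ outside $\{v\}\cup A_v\cup B_v$. For an edge $e\ni v$, let $y_e$ count the remaining vertices of $e\setminus\{v\}$ with no neighbor in that part. As there are no short cycles, the rest of $I$ is uniform among $M+1$ options, where $M=\prod_e(1+y_e)$: either take $v$, or take at most one of the $y_e$ vertices from each $e$. If $y_e\ge1$, then $I$ meets $e\setminus\{v\}$ with probability $\frac{y_e}{1+y_e}\cdot\frac M{M+1}\ge\frac13$. This gives~\eqref{eq:local} if $y_e\ge1$ for a large edge, or for at least $\log\lambda/\log g$ small edges. Otherwise $M\le\lambda$, and the first term suffices.

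Multiply~\eqref{eq:local} by $w(v)$ and sum over $v$. Every remaining $u$ satisfies $w(A_u)\le4\lambda w(u)$ and $w(B_u)\le a\Delta w(u)$. Hence $W/2\le(14+24\Lambda\log g)\lambda\,\E w(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c$ be large and let $\sigma\ge c^{100}$. All implicit constants are absolute, and \emph{with high probability} refers to $c\to\infty$, uniformly in $\sigma$. Put $g=10^5$ and
\[\lambda_1=\lceil(\log\log c)^{1/4}\rceil,\quad \lambda_2=\Big\lceil\frac{\log c}{\log\log c}\Big\rceil,\quad \lambda_3=\lceil c^{1/1000}\rceil,\quad L=\log\lambda_1,\quad D=\Big\lceil\frac{\log\lambda_2}{\lambda_1L}\Big\rceil.\]
These values are chosen so that
\begin{equation}\label{eq:par}
D\lambda_1L=\Theta(\log\lambda_2),\qquad \log c=O(\lambda_2\log\lambda_2),\qquad \lambda_1^2\lambda_2L^3=O(\log\lambda_3).
\end{equation}
Let $N=\lceil c\sigma^2/L\rceil$, and let $V$ be a set of $n=100cN$ vertices. We will color the pairs of $V$ so that every set of $100N$ vertices contains a clique of size $\Omega(\sigma)$ in every color. Taking $\sigma$ to be a large constant multiple of $k$ then proves the theorem, because every partition into $c$ parts has a part of size at least $n/c$.

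For $\tau\in\{1,2,3\}$, use Bertrand's postulate to choose primes $q_\tau$ and $q'_\tau$ which are at least, and at most twice, $(c\sigma/(\lambda_\tau L))^{2/3}$ and $(c\sigma/(\lambda_\tau L))^{1/3}$, respectively. Put $Q_\tau=q_\tau q'_\tau$ and $m_\tau=\lfloor N/(2Q_\tau)\rfloor$. Then $Q_\tau\ge\sigma$ and $q'_\tau\ge\sigma^{1/3}$, and for all $\tau,\rho$,
\begin{equation}\label{eq:sizes}
m_\tau=\Theta(\lambda_\tau\sigma),\qquad \frac n{Q_\tau}=\Theta(cm_\tau),\qquad \frac n{Q_\tau Q_\rho}=\Theta(\lambda_\tau\lambda_\rho L).
\end{equation}

\begin{construction}
All random choices below are uniform and independent. Let $R_1=cD$ and $R_2=R_3=c$. Layer $\tau$ has \emph{directions} $j\in[R_\tau]$, and the color of direction $j$ is $j$ modulo $c$. Let $\Pi_\tau=\F_{q_\tau}^2\times\F_{q'_\tau}^2$. For each $x\in\F_{q_\tau}^2$ and $j\in[R_\tau]$ choose a random shift $\xi^\tau_{x,j}\in\F_{q'_\tau}$, and define on $\Pi_\tau$ the map
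\[\ell^\tau_j(x,y)=(x_1+jx_2,\ y_1+jy_2+\xi^\tau_{x,j}).\]
Whatever the shifts are, for $j\ne j'$ the map $(\ell^\tau_j,\ell^\tau_{j'})$ is a bijection from $\Pi_\tau$ to $(\F_{q_\tau}\times\F_{q'_\tau})^2$. (This is the usual product of transversal designs.)

Give each $v\in V$ a random point $z_\tau(v)=(x^\tau(v),y^\tau(v))\in\Pi_\tau$. The fibers of $z_\tau$ are the \emph{$\tau$-blobs}. The $Q_\tau$ fibers of $\ell_j^\tau\circ z_\tau$ are the \emph{$\tau$-lines} of direction $j$, and they have the color of $j$. Finally, choose a random $h_{j,j'}(v)\in[\lambda_3]$ for all $v\in V$, $j\in[R_1]$ and $j'\in[R_3]$. Color each pair $uv$ by the first rule that applies, breaking ties arbitrarily.
\begin{enumerate}
\item If $u,v$ lie on a $1$-line of direction $j$ and on a $3$-line of direction $j'$, and $h_{j,j'}(u)=h_{j,j'}(v)$, use the color of the $3$-line.
\item If $u,v$ lie on a common line, use the color of such a line with $\tau$ as small as possible.
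\item Otherwise use color $1$.
\end{enumerate}
\end{construction}

Two vertices in different $\tau$-blobs lie on at most one common $\tau$-line. This gives the following.

\begin{obs}\label{obs:color}
Let $u,v$ lie on a $\tau$-line of color $i$, but in different $\tau$-blobs. Then $uv$ has color $i$ in each of the following cases:
\begin{itemize}
\item $\tau=1$ and Rule~1 does not apply;
\item $\tau=2$ and $u,v$ share no $1$-line;
\item $\tau=3$, and either Rule~1 applies or $u,v$ share no $1$-line and no $2$-line.
\end{itemize}
\end{obs}

For $\tau\ne\rho$, a \emph{$(\tau,\rho)$-cell} is the intersection of a $\tau$-line and a $\rho$-line. Blobs and cells are called \emph{blocks}. Blocks defined by different points or lines count as different, even if they are equal as sets. For a $\tau$-line $X$, let $H_X$ be the hypergraph on $X$ whose edges are the $\tau$-blobs in $X$ and the cells $X\cap Y$, where $Y$ is a line of another layer.

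A block of expected size $\mu$ is \emph{oversized} if it has more than $7\mu+\log^2c$ vertices. By~\eqref{eq:sizes}, a block that is not oversized has at most $c^{0.003}$ vertices. It has at most $\lambda_2^3$ if it is a $2$-blob, and $O(\lambda_1\lambda_3L)$ if it is a $(1,3)$-cell. A vertex $v$ is \emph{bad} if
\begin{enumerate}
\item[(a)] it lies in an oversized block, or
\item[(b)] it lies on a cycle of length at most $6$ in some $H_X$, or
\item[(c)] for some $\rho\ne\tau$, it shares a $\tau$-line with a vertex $u\ne v$ such that $x^\rho(u)=x^\rho(v)$.
\end{enumerate}
The other vertices are \emph{good}. Our first four claims do not involve $h$. Besides the usual Chernoff and Hoeffding bounds, we use the following form: a sum of independent $[0,1]$-valued variables with mean at most $t/6$ is at least $t$ with probability at most $2^{-t}$. Note that there are fewer than $c^2$ directions and fewer than $\sigma^2$ lines in total.

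\begin{claim}\label{cl:good}
With high probability every $\tau$-line has between $n/(2Q_\tau)$ and $2n/Q_\tau$ vertices, and at most $N$ vertices are bad.
\end{claim}

\begin{proof}
The first statement follows from Chernoff's bound. For the second, by Markov's inequality it suffices to show that a given vertex is bad with probability $o(1/c)$. Let $Q=\min_\tau Q_\tau$, so that $n/Q^2\le c^{0.003}$. Event (a) has probability at most $c^42^{-\log^2c}$, and event (c) has probability $O(c^2(n/Q)Q^{-4/3})=O(c^3\sigma^{-1/3})$.

For (b), the edges of $H_X$ form partitions of $X$: one into blobs, and one for each direction of the other layers. Given that a vertex lies in $X$, its classes in any two of these partitions are independent and uniform. Consecutive edges of a cycle come from different partitions. So (b) has probability at most
\[\sum_{t=2}^6c^{2+2t}(n/Q)^{t-1}Q^{-t}=O(c^{15}/\sigma).\qedhere\]
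\end{proof}

\begin{claim}\label{cl:pairs}
With high probability the following holds for all $\tau\ne\rho$ and every set $S$ of at most $m_\tau$ good vertices on a $\tau$-line. The number of pairs of $S$ lying on $\rho$-lines $Y$ with $|S\cap Y|<g$ is
\[O\Big(m_\tau\Big(\frac{R_\rho}{c}\lambda_\tau\lambda_\rho L+\log c\Big)\Big).\]
\end{claim}

\begin{proof}
Condition on layer $\tau$, and fix a $\tau$-line $X$ whose size $T$ is as in Claim~\ref{cl:good}. Write $m=m_\tau$, $R=R_\rho$, $q=q_\rho$, $q'=q'_\rho$, $x(v)=x^\rho(v)$ and $\pi_j(x)=x_1+jx_2$. By~\eqref{eq:sizes} we have $T=\Theta(cm)$ and $T/q\ge q'\ge\sigma^{1/3}$. For $S\subseteq X$ let
\[n_j(\alpha)=|\{v\in S:\pi_j(x(v))=\alpha\}|,\qquad P(S)=\sum_{j\in[R]}\sum_{\alpha\in\F_q}n_j(\alpha)^2.\]

First reveal the points $x(v)$. We show that $P(S)=O(Rm^2/q)$ whenever $|S|\le m$. By Chernoff's bound we may assume that $n_j(\alpha)\le2T/q$ always holds. For any array $(n_j(\alpha))$ of integers in $[0,2T/q]$, define
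\[F(x)=\frac qT\sum_jn_j(\pi_j(x))\in[0,2R],\]
and let $\mu$ be the mean of $F$ on $\F_q^2$. The maps $\pi_j$ are pairwise independent, so $\Var F\le(q/T^2)\sum_{j,\alpha}n_j(\alpha)^2$. By Hoeffding's inequality,
\begin{equation}\label{eq:var}
\sum_{v\in X}(F(x(v))-\mu)^2\le T\Var F+m
\end{equation}
fails with probability at most $\exp(-m^2/(8R^4T))=\exp(-\Omega(T/c^{10}))$. There are only $\exp(O(c^2q\log\sigma))$ arrays, and $T/q\ge\sigma^{1/3}$. So we may assume~\eqref{eq:var} for all arrays and all lines $X$.

Apply this to the array of a set $S$ of size $m$. Then $\mu=Rm/T$, and $B=qP(S)/T$ satisfies $B=\sum_{v\in S}F(x(v))$ and $T\Var F\le B$. The Cauchy--Schwarz inequality gives
\[B-m\mu\le\sqrt{m(B+m)}\le m+B/2.\]
Thus $P(S)\le2Rm^2/q+2mT/q=O(Rm^2/q)$. The same bound follows for smaller sets.

Next reveal the points $y^\rho(v)$, and then the shifts. Fix $S\subseteq X$ with $|S|\le m$ on which $x(v)$ is injective, as it is on any set of good vertices of $X$. Because of the shifts, the second coordinates of $\ell_j^\rho(z_\rho(v))$, for $v\in S$ and $j\in[R]$, are independent and uniform. Expose them one at a time. Let $Z$ count the pairs $(v,j)$ for which the line of direction $j$ through $v$ contains an earlier vertex of $S$. The conditional probability of this event is at most $n_j(\pi_j(x(v)))/q'$, so $\E e^Z\le\exp(2P(S)/q')$. Hence $Z\le2P(S)/q'+3m\log c$, except with probability $c^{-3m}$. There are at most $(eT/m)^m\le c^{2m}$ sets $S$, so with high probability this holds for all $S$ and $X$.

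Finally, the number of pairs in the claim is at most $gZ$, and $Rm/Q_\rho=O((R/c)\lambda_\tau\lambda_\rho L)$ by~\eqref{eq:sizes}.
\end{proof}

\begin{claim}\label{cl:twice}
With high probability, for every $3$-line $X$ and every family of at most $2m_3/g$ lines of layer $1$, at most $m_3/2$ vertices of $X$ lie on two or more lines of the family.
\end{claim}

\begin{proof}
Condition on layer $3$ and on the shifts, and assume $|X|=O(cm_3)$. For a fixed family, the vertices of $X$ are covered twice independently, each with probability at most $(m_3/Q_1)^2\le c^{-1.9}$. So the family violates the claim with probability at most $(2e|X|c^{-1.9}/m_3)^{m_3/2}\le c^{-0.4m_3}$. There are at most $c^3m_3$ lines in layer $1$, and hence at most $c^{8m_3/g}$ families. A union bound finishes the proof.
\end{proof}

Consider the following families, in which we keep only blocks that are nonempty and not oversized:
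\begin{align*}
\cA&:\ \text{the $2$-blobs}, & \cA'&:\ \text{the $1$-blobs and $(1,3)$-cells},\\
\cB_i&:\ \text{the $(1,2)$-cells whose $2$-line has color $i$}, & \cB'&:\ \text{the $3$-blobs and $(2,3)$-cells}.
\end{align*}
Let $\cF$ be one of them. A set is \emph{$\cF$-concentrated} if at most $100N/g$ members of $\cF$ cover it. It is \emph{$\cF$-spread} if it meets every member of $\cF$ in fewer than $g$ vertices. Every set of at most $100N$ vertices splits into an $\cF$-concentrated part and an $\cF$-spread part: while some member contains at least $g$ of the remaining vertices, remove these vertices. The next claim uses counting and random placement, in the spirit of Alon and R\"odl~\cite{AR}.

\begin{claim}\label{cl:incomp}
With high probability the following hold.
\begin{enumerate}
\item[(i)] No $N$-set is both $\cA$-concentrated and $\cA'$-concentrated.
\item[(ii)] For each $i$, no $N$-set containing at most a $c^{-1/2}$ fraction of every $2$-line of color $i$ is both $\cB_i$-concentrated and $\cB'$-concentrated.
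\end{enumerate}
\end{claim}

\begin{proof}
Each family $\cF$ has at most $c^4n$ members, all of size at most $c^{0.003}$. There are at most $c^{0.006N}$ ways to choose at most $100N/g=N/1000$ members, and their union has at most $c^{0.003N}$ subsets of size $N$. So there are always at most $c^{N/100}$ $\cF$-concentrated $N$-sets.

For (i), condition on layer $2$, which determines $\cA$. The distribution of $\cA'$ is invariant under permutations of $V$. Thus a fixed $N$-set is $\cA'$-concentrated with probability at most $c^{N/100}/\binom nN\le c^{N/100-N}$. Take a union bound over the $\cA$-concentrated sets.

For (ii), condition on layers $2$ and $3$, which determine $\cB'$. The distribution of $\cB_i$ is invariant under the permutations of $V$ that preserve each $2$-line $X$ of color $i$. If an $N$-set $S$ has density at most $c^{-1/2}$ in these lines, then its orbit has size $\prod_X\binom{|X|}{|S\cap X|}\ge c^{N/2}$. So $S$ is $\cB_i$-concentrated with probability at most $c^{N/100-N/2}$. Take a union bound over $i$ and the $\cB'$-concentrated sets.
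\end{proof}

Fix three layers satisfying Claims~\ref{cl:good}--\ref{cl:incomp}. We now describe the sets in which each layer finds a clique.

\begin{claim}\label{cl:one}
The values of $h$ can be chosen so that the following holds. If $S$ is an $\cA'$-spread set of $N$ good vertices which is covered by at most $100N/\lambda_2$ members of $\cA$, then $S$ contains a clique of size $\Omega(\sigma)$ in every color.
\end{claim}

\begin{proof}
By~\eqref{eq:par}, the number of such sets is at most
\[(ec\lambda_2)^{100N/\lambda_2}(100e\lambda_2^2)^N=\exp(O(N\log\lambda_2)).\]
Fix $S$ and a color $i$. For each $1$-line $X$ of color $i$, cut $S\cap X$ into \emph{batches} of size $m_1$, leaving out fewer than $m_1$ vertices. There are $D$ directions of color $i$, so the number of batches is between $DN/(2m_1)$ and $DN/m_1$.

A \emph{conflict} in a batch of direction $j$ is a pair of its vertices that lie on a $3$-line, say of direction $j'$, and have the same value of $h_{j,j'}$. A batch meets each $3$-line in fewer than $g$ vertices. By Claim~\ref{cl:pairs} it has $O(m_1\lambda_1\lambda_3L)$ pairs on $3$-lines, so the expected number of conflicts in all batches together is $O(DN\lambda_1L)$. This number is a sum of independent variables with values in $[0,g^2]$, one for each batch and $3$-line. For a large constant $C'$, it therefore exceeds $C'DN\lambda_1L$ with probability at most $2^{-C'DN\lambda_1L/g^2}$. As $D\lambda_1L\ge\log\lambda_2$, a union bound gives a choice of $h$ for which this happens for no $S$ and $i$.

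Now some batch has $O(m_1\lambda_1\log\lambda_1)$ conflicts. Form a hypergraph on this batch, whose edges are its intersections with the $1$-blobs and the classes into which the functions $h_{j,j'}$ divide its intersections with the $3$-lines. All edges have fewer than $g$ vertices. There is no cycle of length $2$ or $3$, since the vertices are good. Lemma~\ref{lem:ind}, with $\lambda=\lambda_1$, $a=1$ and no large edges, gives an independent set of size $\Omega(m_1/\lambda_1)=\Omega(\sigma)$. By Observation~\ref{obs:color} it is a clique of color $i$.
\end{proof}

Fix such a choice of $h$. This determines the coloring.

\begin{claim}\label{cl:two}
Let $S$ be a set of good vertices on a $2$-line of color $i$, with $m_2/2\le|S|\le m_2$. Suppose that $S$ has at most $\lambda_2$ vertices in each $2$-blob and fewer than $g$ on each $1$-line. Then $S$ contains a clique of color $i$ and size $\Omega(\sigma)$.
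\end{claim}

\begin{proof}
Take the intersections of $S$ with the $2$-blobs as large edges, and those with the $1$-lines as small edges. By Claim~\ref{cl:pairs} and~\eqref{eq:par}, the number of pairs in small edges is
\[O(m_2(D\lambda_1\lambda_2L+\log c))=O(m_2\lambda_2\log\lambda_2).\]
Apply Lemma~\ref{lem:ind} with $\lambda=\lambda_2$ and $a=1$, and then Observation~\ref{obs:color}.
\end{proof}

\begin{claim}\label{cl:three}
Let $S$ be a $\cB'$-spread set of $m_3$ good vertices on a $3$-line $X$ of color $i$. Then $S$ contains a clique of color $i$ and size $\Omega(\sigma)$.
\end{claim}

\begin{proof}
We select $1$-lines one by one. While some unselected $1$-line contains at least $g$ vertices of $S$ that each lie on at most one selected line, select it. Each vertex is counted in at most two steps, so at most $2m_3/g$ lines are selected. Delete the vertices lying on two or more selected lines. By Claim~\ref{cl:twice}, the remaining set $S'$ has at least $m_3/2$ vertices. The selected lines are disjoint on $S'$, and every other $1$-line has fewer than $g$ vertices of $S'$.

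Choose an integer $a=O(\lambda_1L)$ such that every $(1,3)$-cell that is not oversized has at most $a\lambda_3$ vertices. For a selected line $Y$ of direction $j$, divide $S'\cap Y$ according to the value of $h_{j,i}$, and cut each class into as few \emph{pieces} of size at most $a$ as possible. This gives at most $2\lambda_3$ pieces. Each vertex of $S'$ on no selected line is a piece by itself. Two vertices of one piece lie in different $3$-blobs, as otherwise $H_X$ would have a cycle of length $2$ through them. So by Rule~1 every piece is a clique of color $i$.

Form a hypergraph on the pieces, weighted by their sizes. Each edge of $H_X$ gives the edge consisting of the pieces that it meets. Call this edge large if it comes from a selected line, and small otherwise. The large edges are disjoint and have size at most $2\lambda_3$, while the small edges have size less than $g$.

Suppose that this hypergraph has a cycle of length $2$ or $3$. At each piece of the cycle, the two corresponding edges of $H_X$ meet the piece in vertices $u$ and $u'$. If one of the two edges is large, we may take $u=u'$. If $u\ne u'$, join them through the cell of the selected line containing the piece. We obtain a closed walk of length at most $12$ in the incidence graph of $H_X$ which never backtracks. It contains a cycle of $H_X$ of length at most $6$ through good vertices, a contradiction.

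By Claim~\ref{cl:pairs} applied to $S'$, and by~\eqref{eq:par}, the number of pairs in small edges is
\[O\big(m_3(\lambda_2\lambda_3L+D\lambda_1\lambda_3L)\big)=O(m_3\lambda_2\lambda_3L)=O\big(m_3\lambda_3(\log\lambda_3)/a^2\big).\]
Lemma~\ref{lem:ind} with $\lambda=2\lambda_3$ gives an independent set of pieces of total size $\Omega(m_3/\lambda_3)=\Omega(\sigma)$. Vertices in different pieces of this set share no $3$-blob, $1$-line or $2$-line. By Observation~\ref{obs:color}, the union of these pieces is a clique of color $i$.
\end{proof}

It remains to combine the layers. Take a color $i$ and any $100N$ vertices, and let $U$ be the set of good vertices among them, so that $|U|\ge99N$.

Suppose first that $U$ contains more than a $c^{-1/2}$ fraction of some $2$-line $X$ of color $i$. Choose a random $m_2$-subset of $U\cap X$. Since $|X|\ge cm_2$, the sampling rate is at most $c^{-1/2}$. A sampled vertex lies in an edge of $H_X$ with five further sampled vertices with probability at most $c^2(c^{0.003-1/2})^5=o(1)$. Deleting such vertices from a suitable sample leaves at least $m_2/2$ vertices, with at most five in any edge of $H_X$. Claim~\ref{cl:two} now gives the required clique.

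Otherwise, split $U$ into a $\cB_i$-concentrated set $U_1$ and a $\cB_i$-spread set $U'$. Let $U_2$ consist of the vertices of $U'$ whose $2$-blob has fewer than $\lambda_2$ vertices of $U'$, and let $U_3=U'\setminus U_2$. One of $U_1,U_2,U_3$ has at least $2N$ vertices.

\begin{itemize}
\item[Case 1:] $|U_1|\ge2N$. Split $U_1$ with respect to $\cB'$. By Claim~\ref{cl:incomp}(ii) the concentrated part has fewer than $N$ vertices. Hence the spread part has at least $N/Q_3\ge m_3$ vertices on some $3$-line of color $i$, and Claim~\ref{cl:three} applies.
\item[Case 2:] $|U_2|\ge2N$. Some $2$-line of color $i$ contains $m_2$ vertices of $U_2$. They form a $\cB_i$-spread set, so Claim~\ref{cl:two} applies.
\item[Case 3:] $|U_3|\ge2N$. This set is covered by at most $100N/\lambda_2$ members of $\cA$, and in particular it is $\cA$-concentrated. Split it with respect to $\cA'$. By Claim~\ref{cl:incomp}(i) the spread part has at least $N$ vertices, and Claim~\ref{cl:one} applies.
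\end{itemize}
In every case $U$ contains a clique of color $i$ and size $\Omega(\sigma)$.
\end{proof}

\section{Lower bound for equal clique sizes}\label{sec:lower}

We use the counting method of Kleitman and Winston~\cite{KW}, in the form given by Samotij~\cite[Lemma~1]{Samotij}.

\begin{lemma}\label{lem:KW}
Let $F$ be a graph on $d$ vertices. Let the positive integer $f$ and the reals $R$ and $\beta\in[0,1]$ satisfy $R\ge e^{-\beta f}d$. Suppose that every vertex set $X$ with $|X|\ge R$ spans at least $\beta\binom{|X|}2$ edges. Then for every $m\ge f$, the graph $F$ has at most $\binom df\binom R{m-f}$ independent sets of size $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $s=k-1$ and let $\gamma>0$ be a small absolute constant. Let $G_1,\dots,G_c$ be edge-disjoint graphs on a common set of $n\le\gamma c^2s^2/\log^2k$ vertices. We prove by induction on $c\ge2$ that there is a partition $V_1\cup\dots\cup V_c$ with every $G_i[V_i]$ free of $K_s$. As in~\cite{FGLPS,Tran}, we remove one color at a time.

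If $c<16$, then $n<s^2=\ssat(k,k)$, so two parts suffice. Let $c\ge16$. Since $c^2(1-2/c)\le(c-1)^2$, it is enough to find a set of at least $2n/c$ vertices which is $K_s$-free in one of the graphs. Suppose that there is no such set. Then $s-1<2n/c$, and so
\[t=\Big\lceil\frac{2n}{c(s-1)}\Big\rceil\quad\text{satisfies}\quad t\le\frac{8n}{cs}\le\frac n4.\]

Let $G_1$ have the fewest edges, and delete the at most $n/4$ vertices whose degree in $G_1$ exceeds $\Delta=4n/c$. In each of $\lfloor c/8\rfloor$ other graphs, take a maximal family of disjoint independent $t$-sets. A union of at most $s-1$ independent sets is $K_s$-free. So each family has fewer than $s-1$ members and covers fewer than $2n/c$ vertices. Delete these vertices too. The remaining set $W$ has size at least $n/2\ge2t$.

By Tur\'an's theorem, every $X\subseteq W$ with $|X|\ge2t$ spans at least $|X|^2/(4t)$ edges in each of the $\lfloor c/8\rfloor$ graphs. Thus it spans at least $\beta\binom{|X|}2$ edges in the complement of $G_1$, where
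\[\beta=\frac{\lfloor c/8\rfloor}{2t}\ge\frac{A}{256s},\qquad A=\frac{c^2s^2}n\ge\frac{\log^2k}\gamma.\]
Taking $X=W$ shows that $\beta\le1$.

Keep each vertex of $W$ independently with probability $p=16/c$, and note that $p\Delta=64s^2/A$. Given that $v$ is kept, let $\mu_v$ be the expected number of kept copies of $K_s$ in $G_1$ through $v$. We claim that $\mu_v\le1/2$. If $A\ge128s^2$, then $\mu_v\le(p\Delta)^{s-1}\le1/2$. Otherwise $s$ is large, because $\gamma$ is small, and
\[f=\Big\lceil\frac{\log s}\beta\Big\rceil\le\frac s{10\log s},\qquad j=s-1-f\ge\frac s2,\qquad e^{-\beta f}\Delta\le\frac\Delta s\le2t.\]
Apply Lemma~\ref{lem:KW}, with $R=2t$, to the complement of $G_1$ on the $G_1$-neighborhood of $v$ in $W$. We obtain
\[\mu_v\le(p\Delta)^f\Big(\frac{2ept}j\Big)^j\le s^{2f}\Big(\frac{512e}A\Big)^j\le e^{s/5-s}\le\frac12.\]
Now discard the kept vertices that lie in a kept $K_s$ of $G_1$. What is left is $K_s$-free in $G_1$ and has expected size at least $p|W|/2\ge4n/c$, a contradiction.
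\end{proof}

\section{One large clique}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The lower bound is~\eqref{eq:old}. For the upper bound, fix $0<\varepsilon<1$ and assume that $k_1/(k_2+\dots+k_c)$ is large in terms of $c$ and $\varepsilon$. Put $s_i=k_i-1$ and
\[t_i=s_i+\lfloor\varepsilon s_i\rfloor\ \ (i\ge2),\qquad m=1+\sum_{i\ge2}(t_i-1),\qquad N=\lceil(1+\varepsilon)s_1\rceil.\]
Since $t_i-1\le(1+2\varepsilon)(s_i-1)$, the product $mN$ is at most $(1+2\varepsilon)^2$ times the lower bound. We construct a semisaturated graph on $mN$ vertices.

Let $\delta=\varepsilon/(6c)$, $D=\lceil16/(\delta\varepsilon)\rceil$ and $Q=\lfloor N/D\rfloor$. Take $2m$ disjoint \emph{rows} of $N$ vertices. Give each vertex $v$ independent uniform labels $\ell_{i,d}(v)\in[Q]$ for $2\le i\le c$ and $d\in[D]$. A set \emph{misses} the pair $(d,\alpha)\in[D]\times[Q]$ in color $i$ if it has no vertex with $\ell_{i,d}(v)=\alpha$.

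A given set of at least $\delta N$ vertices misses a given collection of at least $\varepsilon DQ/2$ pairs in color $i$ with probability at most $\exp(-\delta\varepsilon DN/2)\le e^{-8N}$. For each row and color there are at most $4^N$ choices of the set and the collection. So with probability more than $1/2$, every set of at least $\delta N$ vertices in a row misses fewer than $\varepsilon DQ/2$ pairs in each color.

Call a vertex \emph{bad} if some other vertex agrees with it in two labels, and \emph{good} otherwise. A vertex is bad with probability at most $2mN(cD)^2/Q^2$, which is at most $\delta/4$ because $N/m$ is large. So with probability at least $1/2$ there are at most $\delta mN$ bad vertices. Fix labels with both properties, and retain $m$ rows having at most $\delta N$ bad vertices each.

Give color $1$ to all edges inside rows. If two vertices in different rows agree in exactly one label $\ell_{i,d}$, give their edge color $i$. Color the other edges arbitrarily.

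Consider a partition $V_1\cup\dots\cup V_c$ in which $V_1$ has no $K_{s_1}$ of color $1$. Every row has at least $\varepsilon s_1$ vertices outside $V_1$. It therefore has at least $2\delta N$ vertices in some $V_i$ with $i\ge2$, of which at least $\delta N$ are good. By the choice of $m$, some index $i$ occurs in this way for $t_i$ rows. Consider the $t_i$ corresponding sets of good vertices. By averaging, some pair $(d,\alpha)$ is missed in color $i$ by at most $\varepsilon t_i/2\le\varepsilon s_i$ of them. Hence $V_i$ contains $s_i$ good vertices in distinct rows with $\ell_{i,d}(v)=\alpha$. They form a $K_{s_i}$ of color $i$, so the graph is semisaturated.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Alon} N.~Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.
\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.
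\bibitem{AMSV} Y.~Attwa, S.~Mattheus, T.~Szab\'o and J.~Verstra\"ete, Improved bounds for the minimum degree of minimal multicolor Ramsey graphs, arXiv:2510.09068.
\bibitem{DKMTWZ} G.~Dam\'asdi, B.~Keszegh, D.~Malec, C.~Tompkins, Z.~Wang and O.~Zamora, Saturation problems in the Ramsey theory of graphs, posets and point sets, \emph{European J. Combin.} 95 (2021), 103321; arXiv:2004.06097.
\bibitem{DJKP} E.~Davies, R.~de Joannis de Verclos, R.~J.~Kang and F.~Pirot, Coloring triangle-free graphs with local list sizes, \emph{Random Structures Algorithms} 57 (2020), 730--744.
\bibitem{DL} L.~Dunn and A.~Liebenau, Packing Erd\H{o}s--Rogers graphs and a conjecture on Ramsey-minimal graphs, arXiv:2612.48123.
\bibitem{EG} P.~Erd\H{o}s and A.~Gy\'arf\'as, Split and balanced colorings of complete graphs, \emph{Discrete Math.} 200 (1999), 79--86.
\bibitem{EHM} P.~Erd\H{o}s, A.~Hajnal and J.~W.~Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.
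\bibitem{FGLPS} J.~Fox, A.~Grinshpun, A.~Liebenau, Y.~Person and T.~Szab\'o, On the minimum degree of minimal Ramsey graphs for multiple colours, \emph{J. Combin. Theory Ser. B} 120 (2016), 64--82.
\bibitem{FR} Z.~F\"uredi and R.~Ramamurthi, On splittable colorings of graphs and hypergraphs, \emph{J. Graph Theory} 40 (2002), 226--237.
\bibitem{HHKP} Z.~Hefty, P.~Horn, D.~King and F.~Pfender, Improving $R(3,k)$ in just two bites, preprint, 2025.
\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{Samotij} W.~Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.
\bibitem{Shearer} J.~B.~Shearer, On the independence number of sparse graphs, \emph{Random Structures Algorithms} 7 (1995), 269--271.
\bibitem{Tran} T.~Tran, Two problems in graph Ramsey theory, arXiv:2008.07367.
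\end{thebibliography}

\end{document}
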